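\documentclass[twocolumn,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arcosh}{\operatorname{arcosh}}

\begin{document}

\title{Broadband single-photon frequency converter with a giant V-type atom\\ and its exact efficiency--bandwidth limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how wide a frequency band one driven V-type giant atom (GA) in a one-dimensional waveguide can convert. Earlier GA converters reach unit efficiency at isolated frequencies, and we show that with two legs the band of efficiency $\eta$ closes at least as fast as $\sqrt{1-\eta}$. For any number of legs, any positions and any complex couplings, we prove that the bandwidth obeys $B\le4\bar\kappa/\arcsin\sqrt\eta$, where $\bar\kappa$ is the decay rate averaged over the band. A second bound is obtained in terms of the peak decay rate $\kappa_m$. Both bounds are sharp at every $\eta$, and neither vanishes as $\eta\to1$. For any $B<2\kappa_m$ we construct converters with $N$ equally spaced legs whose error is exponentially small in $N$ across the whole band. They are nonreciprocal, emit into one port and preserve the photon wave packet, without chiral coupling at any leg. An error $\epsilon$ costs a size and a number of equally spaced legs of order $\ln(1/\epsilon)$, and this order is optimal.
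\end{abstract}
\maketitle

\section{Introduction}

A one-dimensional (1D) waveguide confines light so tightly that one emitter can scatter one photon with almost unit probability~\cite{Roy}. This makes it a natural setting for the switches, routers and converters of a quantum network. The photons in such a network are pulses of finite duration, so a device has to work over a band of frequencies.

A giant atom (GA) couples to the waveguide at several separate points, called legs. Interference between the legs makes its decay rate and Lamb shift depend on frequency~\cite{Kockum,Kannan}, and the delay between them makes its decay non-Markovian~\cite{Andersson}. Complex couplings give directional emission~\cite{Joshi}, and optimized coupling sequences can make that emission broadband~\cite{Wang}.

Single-photon frequency conversion has been proposed for a small atom in a Sagnac interferometer~\cite{Bradford} or at the end of a transmission line~\cite{Jia}, and for a $\Lambda$-type GA, where unit efficiency relies on interferometers~\cite{Du1} or chiral couplings~\cite{Du2}. Wu, Sun, Lu and Zhou~\cite{Wu} showed that a driven V-type GA with two legs needs neither. A phase difference between its couplings is enough for unit conversion on resonance. Later work added a resonator~\cite{Sun} or a second GA~\cite{Xiang}. These schemes optimize the height of a conversion peak. Bandwidth limits are known for impedance matching~\cite{Fano}, electro-optic transducers~\cite{Shi} and multiresonator memories~\cite{Churilov}, but to our knowledge not for a GA converter.

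In this paper we take the model of Ref.~\cite{Wu} with $N$ legs and find the best possible bandwidth at every efficiency, for a given mean or peak decay rate. The limits are Eqs.~(\ref{law1}) and (\ref{law2}), and Sec.~\ref{sharp} shows that finite GAs approach them. We also give converters that extend the unit efficiency of Ref.~\cite{Wu} from one frequency to a whole band, with the exponentially small error of Eq.~(\ref{error}).

We build on two known ideas. A frequency-dependent Lamb shift can cancel the detuning at several frequencies, and a semicircular spectral density has a linear Lamb shift inside its band~\cite{Jussiau}. The extremal property of the semicircle, which is the zero-error case of our first bound, belongs to the theory of reflectionless Jacobi matrices~\cite{Remling}. What we add is the exact trade-off at nonzero error, its realization with finitely many nonchiral legs, and the cost of that realization.

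\section{Model and the scattering coefficients}

The GA has levels $|g\rangle$, $|f\rangle$ and $|e\rangle$. A classical field with Rabi frequency $\Omega$ and detuning $\delta$ drives $|g\rangle\leftrightarrow|f\rangle$. It creates dressed states $|\pm\rangle$ with energies $\nu_\pm=(\delta\pm\sqrt{\delta^2+4\Omega^2})/2$. Their overlaps $c_n=\langle n|g\rangle$ are $c_+=\sin(\theta/2)$ and $c_-=-\cos(\theta/2)$, with $\tan\theta=2\Omega/\delta$. The transition $|g\rangle\leftrightarrow|e\rangle$ couples to the waveguide at the points $vt_0<\dots<vt_{N-1}$ with complex strengths $J_j$. In the rotating-wave approximation $H=H_0+V$, where
\begin{align}
H_0&=\omega_e|e\rangle\langle e|+\sum_{n=\pm}\nu_n|n\rangle\langle n|+\int dk\,v|k|\,\hat a_k^\dagger\hat a_k,\nonumber\\
V&=\sqrt{\frac{v}{2\pi}}\sum_{j}\int dk\,J_je^{-ikvt_j}\hat a_k^\dagger|g\rangle\langle e|+\text{H.c.}
\end{align}
Each leg couples equally to both directions. We normalize $J_j$ so that $\Gamma=\sum_j|J_j|^2$ is the bare decay rate.

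At total energy $\omega_e+\Delta$ there are four channels $(n,s)$, with $n=\pm$ the atomic state and $s=R,L$ the direction of the photon. The photon frequency is $\omega_n+\Delta$, where $\omega_n=\omega_e-\nu_n$. The channels couple to $|e\rangle$ through
\begin{equation}
b_{ns}(\Delta)=c_n\sum_jJ_je^{\mp i(\omega_n+\Delta)t_j},
\end{equation}
with the upper sign for $R$. As usual for a linear waveguide, we extend each branch of the dispersion to all real frequencies. Then
\begin{equation}
\frac{v}{2\pi}\int dk\,\frac{e^{ikvt}}{\omega-v|k|+i0}=-ie^{i\omega|t|}.
\end{equation}
For incidence in channel $(n,s)$, the Lippmann--Schwinger equation gives the excited-state amplitude $\sqrt{v/2\pi}\,b_{ns}^*/D$ and the scattering matrix
\begin{gather}
S_{n's',ns}=\delta_{n'n}\delta_{s's}-i\,\frac{b_{n's'}b_{ns}^*}{D},\qquad D=\Delta+iF,\label{S}\\
F(\Delta)=\sum_nc_n^2\sum_{j,l}\re(J_j^*J_l)\,e^{i(\omega_n+\Delta)|t_j-t_l|}.\label{F}
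\end{gather}
No Markovian approximation has been made. The case $N=2$ is the converter of Ref.~\cite{Wu}.

Let $\kappa_{ns}=|b_{ns}|^2/2$ and $\kappa_n=\kappa_{nR}+\kappa_{nL}$. The amplitude decay rate is $\kappa=\re F=\kappa_++\kappa_-$ and the Lamb shift is $\Lambda=\im F$. Thus $D=X+i\kappa$ with $X=\Delta-\Lambda$. A photon incident in channel $(-,R)$ is converted with probability
\begin{equation}
T_c=\frac{4\kappa_{-R}\kappa_+}{|D|^2}
=\frac{\kappa_{-R}}{\kappa_-}\cdot\frac{4\kappa_-\kappa_+}{\kappa^2}\cdot\frac{\kappa^2}{\kappa^2+X^2},
\label{Tc}
\end{equation}
and $T_c=0$ where $\kappa_-\kappa_+=0$. The three factors measure directionality, the balance of the two decay paths, and resonance. Each is at most one.

\section{Single-photon conversion spectra}

A \emph{band of efficiency} $\eta$ is a closed interval of detunings, of width $B$, on which $T_c\ge\eta$. We write
\begin{equation}
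\eta=1-\epsilon=\cos^2\alpha,\qquad 0<\alpha<\pi/2 .
\end{equation}
By the last factor in Eq.~(\ref{Tc}), the value of $D$ at each point of the band lies in the sector
\begin{equation}
\kappa>0,\qquad |X|\le\kappa\tan\alpha .\label{sector}
\end{equation}
Rescaling all rates rescales $B$, so $B$ must be compared with a decay rate. We use the mean $\bar\kappa$ of $\kappa$ over the band and the peak $\kappa_m=\sup_\Delta\kappa$. The bare rate $\Gamma$ is the mean of $\kappa$ over all frequencies, so $\Gamma\le\kappa_m$.

\subsection{Markovian regime and two-legged atoms}

When the delays are negligible, $\kappa$ and $\Lambda$ are constants, and Eq.~(\ref{sector}) gives
\begin{equation}
B\le2\kappa\tan\alpha\simeq2\kappa\sqrt\epsilon .\label{markov}
\end{equation}

With two legs, a delay does not change this scaling. For $\eta>1/2$ and any couplings, drive and delay $\tau=t_1-t_0$,
\begin{equation}
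B\le2\kappa_m[\tan\alpha+\arcsin(\tan\alpha)]\simeq4\kappa_m\sqrt\epsilon .\label{two}
\end{equation}
To see this, note that $|b_{-R}|^2\le c_-^2(|J_0|+|J_1|)^2$, while
\begin{equation}
|b_{-L}|^2\ge c_-^2(|J_0|+|J_1|)^2\sin^2\frac{\Delta\tau-\psi}{2}
\end{equation}
for a constant phase $\psi$. The first factor in Eq.~(\ref{Tc}) requires $|b_{-L}/b_{-R}|\le\tan\alpha$ on the band. Hence $B\tau\le4\arcsin(\tan\alpha)$. Next, $F-\Gamma$ is proportional to $e^{i\Delta\tau}$ and $\kappa\le2\Gamma$, so
\begin{equation}
X'=1-\tau(\kappa-\Gamma)\ge1-\tau\kappa_m/2 .
\end{equation}
Integrating over the band and using Eq.~(\ref{sector}) gives $B-B\tau\kappa_m/2\le2\kappa_m\tan\alpha$. Equation~(\ref{two}) follows.

\subsection{Non-Markovian regime: limits on the bandwidth}
\label{limits}

For every $N$, all positions and couplings, and every drive,
\begin{align}
B&\le\frac{4\bar\kappa}{\arcsin\sqrt\eta},\label{law1}\\
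B&\le C(\eta)\,\kappa_m .\label{law2}
\end{align}
Equation~(\ref{law2}) also bounds the total width of any number of separate bands. Its constant is
\begin{gather}
C(\eta)=\frac{2}{I_2\cos\alpha},\qquad\beta=\frac12+\frac\alpha\pi,\label{C}\\
I_1=\int_0^p\!\Big(\frac{p^2-u^2}{1-u^2}\Big)^{\beta}du,\quad
I_2=\int_p^1\!\Big(\frac{u^2-p^2}{1-u^2}\Big)^{\beta}du,\nonumber
\end{gather}
where $p\in(0,1)$ solves $I_1=I_2\sin\alpha$. The solution is unique because $I_1$ increases from zero with $p$ and $I_2$ decreases to zero. As $\eta\to1$ we have $p\to0$ and $I_2\to1$. The two limits therefore tend to $8\bar\kappa/\pi$ and $2\kappa_m$.

Both bounds come from causality. The entire function $F(z)$ is bounded in the upper half-plane $\mathbb C_+$. Its real part is nonnegative on the real axis, and hence in $\mathbb C_+$. So $D$ maps $\mathbb C_+$ into itself, and $D(z)=z+O(1)$ there. Only these properties and Eq.~(\ref{sector}) are used below. The bounds thus also cover a $\Lambda$-type GA, with or without chiral couplings.

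\emph{Derivation of Eq.~(\ref{law1}).} Shift the origin so that the band is $[-W,W]$, and put $a=\alpha/\pi<1/2$. Consider
\begin{equation}
\ell(z)=\ln D(z)-\ln\sqrt{z^2-W^2},
\end{equation}
where both logarithms have imaginary part in $(0,\pi)$. This function is analytic in $\mathbb C_+$ and is $O(1/|z|)$ at infinity. On the real axis it has only finitely many logarithmic singularities. It therefore satisfies the dispersion relation
\begin{equation}
\ell(z)=\int\frac{\zeta(u)\,du}{u-z},\qquad\zeta(u)=\frac{\im\ell(u+i0)}{\pi}.
\end{equation}
Since $0\le\arg D\le\pi$, we have $\zeta\ge0$ for $u>W$ and $\zeta\le0$ for $u<-W$. On the band, Eq.~(\ref{sector}) says that $|\zeta|\le a$.

As in Ref.~\cite{Remling}, we discard the phase outside the band and define
\begin{equation}
D_0(z)=\sqrt{z^2-W^2}\,\exp\int_{-W}^{W}\frac{\zeta(u)\,du}{u-z}.
\end{equation}
For $|\Delta|<W$,
\begin{equation}
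\frac{D(\Delta)}{D_0(\Delta+i0)}=\exp\int_{|u|>W}\frac{\zeta(u)\,du}{u-\Delta}\ge1,
\end{equation}
so $\kappa\ge\im D_0$ on the band.

The function $D_0$ is analytic off $[-W,W]$ and real on the rest of the real axis. It tends to zero at $\pm W$, because $\zeta$ is smooth on the band and the exponential grows at most like $|z\mp W|^{-a}$. With $\mu_r=\int_{-W}^Wu^r\zeta\,du$, its expansion at infinity is
\begin{equation}
D_0=z-\mu_0-\frac{W^2+2\mu_1-\mu_0^2}{2z}+O(z^{-2}).
\end{equation}
Integrating around the cut gives
\begin{equation}
\int_{-W}^W\im D_0\,d\Delta=\frac\pi2\,(W^2+2\mu_1-\mu_0^2).
\end{equation}
Now $|\mu_0|\le2aW<W$, and so
\begin{equation}
\mu_1-\mu_0^2=\int_{-W}^W(u-\mu_0)\,\zeta\,du\ge-a(W^2+\mu_0^2).
\end{equation}
Combining these relations,
\begin{equation}
B\bar\kappa\ge\Big(\frac\pi2-\alpha\Big)(W^2+\mu_0^2)\ge\frac{B^2}{4}\arcsin\sqrt\eta .
\end{equation}
This is Eq.~(\ref{law1}). Equality would require $D$ to be the function
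\begin{equation}
G_1(z)=z^{2a}(z^2-W^2)^{1/2-a},\label{G1}
\end{equation}
which has $\zeta=-a\operatorname{sgn}u$ on the band and $\zeta=0$ outside.

\emph{Derivation of Eq.~(\ref{law2}).} We use the harmonic-measure argument behind L\"owner's lemma~\cite{Ahlfors}. On the set $E=\{\Delta:T_c\ge\eta\}$, the value of $D$ lies in $\mathbb C_+$ and in the inverted triangle
\begin{equation}
\mathcal T=\{w:|\re w|\le\tan\alpha\,\im w,\ \im w\le\kappa_m\}.
\end{equation}
Let $G_2$ map $\mathbb C_+$ conformally onto $\mathbb C_+\setminus\mathcal T$, with $G_2(z)=z+O(1/z)$. The Schwarz--Christoffel formula and mirror symmetry give
\begin{equation}
G_2'(z)=\Big(\frac{z^2-p^2W^2}{z^2-W^2}\Big)^{\beta},
\end{equation}
where $[-W,W]$ now denotes the preimage of the perimeter of $\mathcal T$. Half of the top side has length $WI_1=\kappa_m\tan\alpha$. A slanted side has length $WI_2=\kappa_m/\cos\alpha$. Thus $I_1=I_2\sin\alpha$ and $2W=C(\eta)\kappa_m$.

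On $\mathbb C_+$ define $U=1$ in $\mathcal T$ and
\begin{equation}
U(w)=\frac1\pi\arg\frac{G_2^{-1}(w)-W}{G_2^{-1}(w)+W}
\end{equation}
outside it. Then $U$ is continuous and lies in $[0,1]$. It is harmonic outside $\mathcal T$ and takes its maximum on $\mathcal T$, so it is superharmonic. The composition $U\circ D$ is therefore nonnegative and superharmonic in $\mathbb C_+$, and it tends to $1$ at each point of $E$. It dominates the Poisson integral of the indicator of $E$:
\begin{equation}
\pi y\,U(D(iy))\ge\int_E\frac{y^2\,d\Delta}{\Delta^2+y^2}.
\end{equation}
As $y\to\infty$, $G_2^{-1}(D(iy))=iy+O(1)$, so the left side tends to $2W$. The right side tends to the total width of $E$. This proves Eq.~(\ref{law2}).

\subsection{Flat-top converters}
\label{design}

To approach these limits, one set of couplings must control all three factors of Eq.~(\ref{Tc}) across the band. We choose equally spaced legs $t_j=j\tau$, a resonant drive ($\theta=\pi/2$), and
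\begin{equation}
\omega_-\tau\equiv\frac\pi2\!\!\pmod{2\pi},\quad 2\Omega\tau=m\pi,\quad J_j=i^jh_j ,
\label{setting}
\end{equation}
with real $h_j$ and a positive integer $m$. Put
\begin{equation}
x=\Delta\tau,\qquad P(x)=\frac12\Big|\sum_jh_je^{-ijx}\Big|^2 .\label{P}
\end{equation}
Then $\kappa_{-R}=P(x)/2$ and $\kappa_{-L}=P(x+\pi)/2$. The converted channels have the same two rates, interchanged if $m$ is odd. The balance factor is therefore one at every frequency, and
\begin{gather}
\kappa=P(x)+P(x+\pi),\quad F=\!\sum_{j-l\ \rm even}\!h_jh_le^{i|j-l|x},\label{Fh}\\
T_c=\frac{P(x)\,\kappa}{|D|^2},\qquad 1-T_c\le\frac{P(x+\pi)}{\kappa}+\frac{X^2}{\kappa^2}.\label{TP}
\end{gather}
By the Fej\'er--Riesz theorem, every even nonnegative trigonometric polynomial of degree at most $N-1$ has the form (\ref{P}) with real $h_j$. It is thus enough to design $P$.

\emph{Three legs.} Take $(J_0,J_1,J_2)=(1,2i,-1)/(2\sqrt\tau)$, which are the weights of a binomial antenna array. The overall strength is chosen so that $\Lambda'(0)=1$. Then $F=(3+e^{2ix})/2\tau$, $\kappa_m=2/\tau$, and
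\begin{equation}
\frac1{T_c}=\Big(1+\tan^4\frac x2\Big)\bigg[1+\Big(\frac{2x-\sin2x}{3+\cos2x}\Big)^2\bigg].
\end{equation}
The error $1-T_c=(\Delta/\kappa_m)^4+O(\Delta^6)$ is quartic, so $B\simeq2\kappa_m\epsilon^{1/4}$. For $|x|\le0.55$ the formula gives $T_c>0.99$, which is a band of width $0.55\kappa_m$. At this efficiency no two-legged atom exceeds $0.41\kappa_m$, by Eq.~(\ref{two}), and the Markovian limit is about $0.20\kappa$.

\emph{Many legs.} Fix $0<x_0<\pi/2$ and $0<\sigma\le x_0/2$. For every $N$ we construct a GA that satisfies
\begin{equation}
1-T_c\le\frac{48x_0}{\sigma}\,Ne^{-(N-1)\sigma}\quad\text{for }|x|\le x_0-\sigma,
\label{error}
\end{equation}
while the width of this band obeys
\begin{equation}
\frac{B}{\kappa_m}\ge\frac{2(x_0-\sigma)}{\rho_0},\qquad\rho_0=\arcosh\frac1{\cos x_0}.
\label{ratio}
\end{equation}
Since $x_0\le\rho_0\le\tan x_0$, the right side can be made as close to $2$ as desired, independently of $N$. For example, $x_0=\pi/3$ and $\sigma=\pi/6$ give $B>0.79\kappa_m$.

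Start from an ideal function $F_\infty$, defined in terms of $w=e^{2ix}$ by
\begin{equation}
\tau F_\infty=\ln\frac{1+w+\sqrt{1-2w\cos2x_0+w^2}}{2\cos x_0}.
\label{ideal}
\end{equation}
The root is the product of the principal roots of $1-we^{\pm2ix_0}$, so its real part is positive for $|w|<1$. Hence $F_\infty$ is analytic in the unit disc, continuous on its closure, and has real Taylor coefficients. On the circle,
\begin{equation}
\tau F_\infty=
\begin{cases}
\rho(x)+ix,&|x|\le x_0,\\[2pt]
i\big[x-\arccos\frac{\cos x}{\cos x_0}\big],&x_0\le x\le\frac\pi2,
\end{cases}
\label{boundary}
\end{equation}
where $\rho(x)=\arcosh(\cos x/\cos x_0)$. The Lamb shift thus cancels the detuning exactly for $|x|\le x_0$. The bracket in Eq.~(\ref{boundary}) decreases from $x_0$ to $0$, so $|\tau\im F_\infty|\le x_0$ everywhere. The function $\rho$ is even, and it is concave because $\rho'=-\sin x/\sqrt{\sin^2x_0-\sin^2x}$ decreases.

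Let $P_\infty$ be the $2\pi$-periodic function equal to $\re F_\infty$ for $|x|\le x_0$ and to zero for $x_0\le|x|\le\pi$. We smooth it with the square of Dolph's array pattern~\cite{Dolph}:
\begin{gather}
P(x)=(K*P_\infty)(x)=\int_{-\pi}^{\pi}K(u)P_\infty(x-u)\,du,\label{smooth}\\
K(u)=\frac1Z\,\mathrm T_{N-1}^2\Big(\frac{\cos(u/2)}{\cos(\sigma/2)}\Big).
\end{gather}
Here $\mathrm T_{N-1}$ is the Chebyshev polynomial and $Z$ normalizes $K$ to unit integral. Both $K$ and $P$ are even nonnegative trigonometric polynomials of degree at most $N-1$, so $P$ defines the couplings. Moreover $F=K*F_\infty$, because the two sides are real polynomials in $e^{2ix}$ with the same real part. In particular $\tau\kappa_m\le\rho_0$, which gives Eq.~(\ref{ratio}).

Let $q$ be the weight of $K$ in $\sigma\le|u|\le\pi$. There $K\le1/Z$, so $q\le2\pi/Z$. Before squaring, the pattern is a sum of $N$ orthogonal exponentials, and the Cauchy--Schwarz inequality gives $K(0)\le N/2\pi$. Therefore
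\begin{equation}
q\le\frac{N}{\mathrm T_{N-1}^2(1/\cos\frac\sigma2)}\le4Ne^{-(N-1)\sigma},
\label{tail}
\end{equation}
where we used $\arcosh(1/\cos\frac\sigma2)\ge\sigma/2$.

Put $y=4x_0q/\sigma$. We claim that $1-T_c\le3y$ on the band. This is trivial for $y>1/2$, so assume $y\le1/2$, which implies $q\le1/2$. By symmetry take $0\le x\le x_0-\sigma$. We have the three estimates
\begin{equation}
\tau P(x+\pi)\le\rho_0q,\quad\tau|X|\le2x_0q,\quad\tau\kappa\ge\frac{\rho_0\sigma}{4x_0}.
\label{three}
\end{equation}
The first holds because $P_\infty(x+\pi-u)=0$ for $|u|\le\sigma$. For the second, write
\begin{equation}
\tau X=\int_{-\pi}^\pi K(u)\,[x-\tau\im F_\infty(x-u)]\,du .
\end{equation}
For $|u|\le\sigma$ the bracket equals $u$, which is odd and contributes nothing. Elsewhere its modulus is at most $2x_0$. For the third, keep only $0\le u\le\sigma$ in $K*\re F_\infty$. This range has weight $(1-q)/2\ge1/4$, and in it $\rho(x-u)\ge\rho(x_0-\sigma)\ge\rho_0\sigma/x_0$ by concavity.

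Equations~(\ref{TP}) and (\ref{three}), with $x_0\le\rho_0$, now give $1-T_c\le y+4y^2\le3y$. Together with Eq.~(\ref{tail}), this proves Eq.~(\ref{error}).

\emph{The converted photon.} For even $m$, Eq.~(\ref{S}) gives
\begin{equation}
S_{+R,-R}=S_{-R,+R}=\frac{iP(x)}{D},\qquad\re\frac{iP(x)}{D}=T_c .
\end{equation}
Consider any wave packet whose spectrum lies in a band of efficiency $1-\epsilon$. Its output overlaps an undistorted forward copy, shifted in frequency by $2\Omega$, with an amplitude whose real part is at least $1-\epsilon$. The fidelity is thus at least $(1-\epsilon)^2$, for down-conversion and up-conversion alike. For odd $m$ the converted photon leaves backward. A photon from the opposite side is converted with probability at most $\kappa_{-L}/\kappa_-\le\epsilon$, so the conversion contrast is at least $1-2\epsilon$ across the band.

A nonradiative decay rate $\kappa_0$ replaces $D$ by $D+i\kappa_0$. It multiplies $T_c$ by at least $(1+\kappa_0/\kappa)^{-2}$. By Eq.~(\ref{three}), this factor has a lower bound independent of $N$.

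\subsection{Reaching the limits at any efficiency}
\label{sharp}

We now show that, for each $0<\eta<1$,
\begin{equation}
\sup\frac B{\bar\kappa}=\frac4{\arcsin\sqrt\eta},\qquad\sup\frac B{\kappa_m}=C(\eta),
\label{sup}
\end{equation}
where the suprema may be restricted to finite GAs of the form (\ref{setting}).

Let $G$ be $G_1$ or $G_2$. Each is analytic off $[-W,W]$, continuous up to the cut, and equal to $z+O(1/z)$. On the upper side of the cut, $\im G$ is even and $G$ lies in the closure of the sector (\ref{sector}). For small $\lambda>0$ set
\begin{equation}
G_\lambda=(1-\lambda)G+\lambda\sqrt{z^2-W^2},
\end{equation}
and let $g(u)=\im G_\lambda(u+i0)\ge0$. The added term is positive imaginary for $|\Delta|<W$. Hence $G_\lambda$ lies strictly inside the sector on the compact interval $|\Delta|\le(1-\lambda)W$. Cauchy's formula gives
\begin{equation}
G_\lambda(z)=z+\frac1\pi\int_{-W}^W\frac{g(u)\,du}{u-z}.
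\end{equation}

For $x_0=W\tau<\pi/2$, replace Eq.~(\ref{ideal}) by
\begin{equation}
iF_\infty(z)=\frac\tau\pi\int_{-W}^Wg(u)\cot[\tau(u-z)]\,du .
\end{equation}
This is a power series in $e^{2i\tau z}$, with real coefficients because $g$ is even. The kernel $\tau\cot(\tau u)-1/u$ is real and analytic for $|u|<\pi/\tau$, and it is $O(\tau^2)$ for bounded $u$. Two facts follow. First, $F_\infty$ is continuous up to the real axis, where its real part is the $\pi/\tau$-periodic extension of $g$. Second, $\Delta+iF_\infty\to G_\lambda$ uniformly on $[-W,W]$ as $\tau\to0$.

Define the couplings from this $F_\infty$ by Eq.~(\ref{smooth}). Taking $\sigma$ small and then $N$ large concentrates $K$ at the origin, by Eq.~(\ref{tail}). Then $F\to F_\infty$ and $P\to P_\infty$ uniformly, and $P_\infty=g$ on $[-W,W]$. By Eq.~(\ref{TP}), we obtain finite GAs for which $T_c$ is uniformly as close as we wish to $g^2/|G_\lambda|^2>\eta$ on $|\Delta|\le(1-\lambda)W$. They have a band of efficiency $\eta$ with $B=2(1-\lambda)W$, and their decay rate is uniformly close to the periodic extension of $g$.

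Finally let $\lambda\to0$. For $G_1$ we get $\bar\kappa\to(W/2)\arcsin\sqrt\eta$. For $G_2$ the peak rate tends to the height $2W/C(\eta)$ of the triangle. This proves Eq.~(\ref{sup}).

At $\eta=0.99$ the optimum is $B\approx2.72\bar\kappa$, more than thirteen times the Markovian value (\ref{markov}). The gain grows like $\epsilon^{-1/2}$ as $\epsilon\to0$.

\subsection{Number of legs and size of the atom}

Fix $0<b<2$ and require $B\ge b\kappa_m$. By Eqs.~(\ref{error}) and (\ref{ratio}), an error $\epsilon$ is reached with $N=O(\ln\epsilon^{-1})$ legs. The total delay $\tau_t=t_{N-1}-t_0$ then satisfies $\kappa_m\tau_t\le N\rho_0=O(\ln\epsilon^{-1})$. Conversely, every GA with a band of efficiency $\eta\ge1/2$ obeys
\begin{align}
\tan\alpha&\ge\Big(\frac{B}{12A\kappa_m}\Big)^{2M+1},\label{legs}\\
\tan\alpha&\ge\frac12\Big(\frac{B}{24\kappa_m}\Big)^{r},\quad r=2+\lfloor66\kappa_m\tau_t\rfloor .\label{size}
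\end{align}
Here $M$ is the number of distinct separations between legs, $A$ is an absolute constant, and $\tan^2\alpha=\epsilon/(1-\epsilon)$. For equal spacing $M=N-1$. The order $\ln\epsilon^{-1}$ is therefore optimal for the number of equally spaced legs, and for the size of the atom in any geometry.

To derive these bounds, suppose that $|X|\le\kappa_m$ on some interval. There $D+i\kappa_m$ lies in the sector with $\alpha=\pi/4$ and has imaginary part at most $2\kappa_m$. Applying Eq.~(\ref{law1}) to $D+i\kappa_m$ shows that the interval has length at most $32\kappa_m/\pi<12\kappa_m$. The band is such an interval. Hence the concentric interval $Y$ of length $12\kappa_m$ contains the band and also a point where $|X|>\kappa_m$.

The Tur\'an--Nazarov inequality~\cite{Nazarov} states that a sum $f$ of $d$ exponentials with real frequencies obeys
\begin{equation}
\sup_Y|f|\le(A|Y|/|Y'|)^{d-1}\sup_{Y'}|f|
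\end{equation}
for intervals $Y'\subset Y$. Apply it to $f=\sin(\lambda\Delta)/\lambda-\Lambda(\Delta)$, which has at most $2M+2$ terms, and let $\lambda\to0$. Since $|X|\le\kappa_m\tan\alpha$ on the band, this gives Eq.~(\ref{legs}).

For Eq.~(\ref{size}), expand $|t|=\sum_la_le^{i\pi lt/\tau_t}$ on $[-\tau_t,\tau_t]$. The coefficients of this triangular wave are real, with $\sum_l|a_l|=\tau_t$. Inserting the series in the derivative of Eq.~(\ref{F}) gives
\begin{equation}
\Lambda'(\Delta)=\sum_la_l\,\kappa(\Delta+\pi l/\tau_t),
\end{equation}
so $|\Lambda'|\le\kappa_m\tau_t$. Bernstein's inequality, $\sup|f'|\le\tau_t\sup|f|$ for frequencies in $[-\tau_t,\tau_t]$, then gives $|X^{(r)}|\le\kappa_m\tau_t^r$.

Center the band at zero, and let $Q$ be the Taylor polynomial of $X$ of degree $r-1$. Then $|X-Q|\le\kappa_m(\tau_t|\Delta|)^r/r!$. By Chebyshev's bound on the growth of polynomials, the maximum of $|Q|$ on $Y$ is at most $(24\kappa_m/B)^r$ times its maximum on the band. At the point where $|X|>\kappa_m$ we obtain
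\begin{equation}
1<\Big(\frac{24\kappa_m}{B}\Big)^r\tan\alpha+\frac{(12^r+6^r)(\kappa_m\tau_t)^r}{r!}.
\end{equation}
Because $r!\ge(r/e)^r$ and $r\ge24e\kappa_m\tau_t$, the last term is at most $2^{-r}+4^{-r}<1/2$. This gives Eq.~(\ref{size}).

\section{Conclusion}

We have determined the efficiency--bandwidth trade-off of a single-photon frequency converter made from one driven V-type GA. In the Markovian regime, and for two legs at any delay, the band closes as the efficiency approaches one. With more legs the optimal bandwidth is $4\bar\kappa/\arcsin\sqrt\eta$ at a given mean decay rate and $C(\eta)\kappa_m$ at a given peak rate, and both stay positive as $\eta\to1$. Equally spaced nonchiral legs approach these limits. Their interference directs the emission, balances the two decay paths, and produces a Lamb shift that follows the detuning. Three legs already outperform every two-legged converter at high efficiency, and the error on a fixed band falls exponentially with the number of legs.

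The results hold within the rotating-wave, linear-dispersion model. Our optimal sequences use a frequency shift that is large compared with the bandwidth. At a fixed ratio of shift to bandwidth the upper bounds remain valid, but we have not shown that they can be reached. For irregular spacing, Eq.~(\ref{legs}) requires only of order $\sqrt{\ln\epsilon^{-1}}$ legs, and whether so few suffice is left open.

\end{document}
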